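\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Zbar}{\overline{\Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Cl}{\mathcal{C}\ell}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
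\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\uom}{\underline{\omega}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tate}{Tate}
\DeclareMathOperator{\length}{length}

\title[A short proof of unramifiedness in weight $1$]{A short proof of
unramifiedness for Hilbert modular forms mod~$p$ of weight $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimitrov and Wiese showed that a Hilbert modular eigenform over $\Fbar_p$ of
parallel weight $1$ and level prime to $p$ has a Galois representation
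unramified above $p$. We give a short proof, for all $p$ and all totally real
fields, which includes the construction of the Hecke operators above $p$.
These are obtained from a lower bound for a different, without local models.
The doubling method is replaced by the observation that a finite group of
$q$-expansions stable under $V_\fp$ consists of constants. The same proof gives
unramifiedness for the whole weight $1$ Hecke algebra modulo $p^n$.

\noindent
MSC: 11F80 (primary); 11F41, 11F33

\noindent
Keywords: Hilbert modular forms, weight one, Hecke operators, Galois
representations
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime number $p$. In Edixhoven's form \cite{edixhoven} of Serre's
Modularity Conjecture, weight $1$ is reserved for the mod $p$ representations
that are unramified at $p$. Weight $1$ eigenforms over $\Fbar_p$ need not lift
to characteristic $0$ in the same weight, so the unramifiedness of their Galois
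representations requires an argument of its own (see \cite{gross},
\cite{wiese}).

Now let $F$ be a totally real field of degree $d\geq 2$, with ring of integers
$\fo$ and absolute Galois group $G_F$. For each prime $\fq$ of $F$ choose a
decomposition group $D_\fq\subset G_F$, with inertia group $I_\fq$, and an
arithmetic Frobenius $\Frob_\fq\in D_\fq$. Let $\fn\subset\fo$ be an ideal prime
to $p$. All weights are parallel. The purpose of this article is to give a short
proof of the following theorem of Dimitrov and Wiese \cite[Theorem~1.1]{DW}.

\begin{thm}\label{thm:main}
Let $\Sigma$ be a finite set of primes of $F$ which includes the divisors of
$\fn$, and let $f\neq0$ be a Hilbert modular form of weight $1$ and level $\fn$
over $\Fbar_p$ with $T_\fq f=\lambda_\fq f$ for all $\fq\notin\Sigma$. There is
a continuous semi-simple representation
$$\rho_f:G_F\to\GL_2(\Fbar_p),$$
unramified at every prime not dividing $\fn$, such that
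$\Tr\rho_f(\Frob_\fq)=\lambda_\fq$ for all $\fq\notin\Sigma$. Both assertions
include the primes dividing $p$.
\end{thm}

The $p$-distinguished case with $p$ inert is also due to Emerton, Reduzzi and
Xiao \cite{ERX}. The proofs known to us have two parts.

The first part is the construction of the Hecke operator $T_\fp$ for
$\fp\mid p$. The difficulty is that the Hecke correspondence is in general not
finite in characteristic $p$. The construction in \cite{DW} rests on a study of
its fibres in \cite{ERX}, which was corrected and completed by Diamond
\cite{diamond-KS}. Diamond works with Pappas--Rapoport models of Iwahori level
and determines their dualising sheaves. He obtains the effect on $q$-expansions
in \cite{diamond-comp}, by extending these results to compactifications. For $p$
unramified in $F$, Fakhruddin and Pilloni \cite{FP} give a construction through
local models. We prove what is needed directly. In the statement, $U_\fp$ and
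$V_\fp$ are the usual operators on $q$-expansions (see \S\ref{q-exp}), and
neatness is a condition on the level which can be achieved by adding an
auxiliary prime (see \S\ref{hmv}).

\begin{thm}[The operator $T_\fp$]\label{thm:Tp}
Let $\fn$ be neat, let $\fp\mid p$, and let $k,n\geq1$. The space
$M_k(\fn;\Z/p^n)$ of Hilbert modular forms has an endomorphism $T_\fp$ given on
$q$-expansions by
$$T_\fp f=U_\fp f+\Nm(\fp)^{k-1}V_\fp\dia{\fp}f.$$
\end{thm}

The second part is the `doubling' method of Wiese \cite{wiese}, which compares
two copies of the weight $1$ forms inside the ordinary forms of a higher weight.
In \cite{DW} it leads to four cases: constant forms, distinct roots of the Hecke
polynomial at $\fp$, reducible $\rho_f$, and a remaining case treated with
Galois lattices over the Hecke algebra. Calegari and Specter \cite{CS} gave a
uniform argument over $\Q$, which Deo, Dimitrov and Wiese \cite{DDW} extended to
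$F$, proving the injectivity of the doubling map by means of generalised
$\Theta$-operators. Our argument does not need this injectivity, and it applies
to all weight $1$ forms at once.

\begin{thm}\label{thm:hecke}
Let $\fn$ be neat and let $\T^{(1)}\subset\End(M_1(\fn;\Z/p^n))$ be the algebra
generated by the $T_\fq$ and $\dia{\fq}$ with $\fq\nmid p\fn$. There is a
continuous two-dimensional pseudo-representation of $G_F$ over $\T^{(1)}$, with
trace $t$ and determinant $\delta$, such that for all primes $\fq\nmid\fn$, all
$\sigma\in I_\fq$ and all $\gamma\in G_F$,
$$t(\gamma\sigma)=t(\gamma),\qquad \delta(\sigma)=1,\qquad
t(\Frob_\fq)=T_\fq,\qquad \delta(\Frob_\fq)=\dia{\fq}.$$
\end{thm}

In \cite{DDW} this is proved for the cuspidal quotient of $\T^{(1)}$, and for
$\T^{(1)}$ itself at those $\fp\mid p$ whose ramification index is not divisible
by $p-1$. Theorem~\ref{thm:hecke} has no such restriction. Only the case $n=1$
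is used for Theorem~\ref{thm:main}.

Let us describe the two steps on which the proof turns, and what they owe to
earlier work.

We define $T_\fp$ by Grothendieck's trace map, an idea of \cite{ERX} and
\cite{FP}. We apply it to a model of the correspondence obtained by
normalisation, about whose singularities and fibres we need to know nothing.
All that is required is a lower bound for the different at the generic points of
the special fibre (Proposition~\ref{prop:different}). The bound is suggested by
Diamond's Kodaira--Spencer isomorphism \cite{diamond-KS}, but being only an
inequality it follows from a computation with the Gauss--Manin connection over
an Artinian ring. The $q$-expansion is then read off from a meromorphic lift, in
the spirit of Gross \cite[\S4]{gross}, so the correspondence is never
compactified.

On the Galois side we start from the trace identity of Calegari and Specter
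\cite[\S2]{CS}. It shows that the ideal measuring the ramification at $\fp$ is
stable under $U_\fp$, a phenomenon already exploited in \cite{wiese} and
\cite{CG}. The new step is to apply this ideal to the weight $1$ forms. The
result is a finite group of weight $1$ forms stable under $U_\fp$ and $T_\fp$,
hence under $V_\fp$. As its constant terms vanish, it is zero.

Besides coherent duality, we rely on the standard theory of Hilbert modular
forms of level prime to $p$, recalled in \S\ref{sec:HMF} and \S\ref{sec:Tq}, and
on Wiles' theorem on ordinary forms in characteristic $0$. No result of
\cite{DW}, \cite{ERX}, \cite{DDW} or \cite{diamond-KS} is used.

\subsection*{Further directions}
De Maria \cite{demaria} and Kansal, Levin and Savitt \cite{KLS} treat forms
which have weight $1$ only at the embeddings above one prime $\fp$. It would be
interesting to adapt the present arguments to that setting. Since they depend on
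$q$-expansions, they give no information on coherent cohomology of positive
degree.

\section{Geometric Hilbert modular forms}\label{sec:HMF}

This section collects standard facts. We write $\fd$ for the different of $F$,
$\Nm$ for the absolute norm, $\Cl_F^+$ for the narrow class group and
$\Cl_\fn^+$ for the narrow ray class group of modulus $\fn$. A subscript $+$
indicates totally positive elements.

\subsection{Hilbert modular varieties}\label{hmv}

Consider the prime numbers $\ell\neq p$ which split completely in
$F(\sqrt{\epsilon}:\epsilon\in\fo_+^\times)$ and are congruent to $-1$ modulo
$4r$ for every prime $r$ with $[F(\mu_r):F]=2$. There are infinitely many, by
Chebotarev's theorem applied to a complex conjugation. We call $\fn$ {\em neat}
if it is divisible by one of them, and we assume this until \S\ref{main-proof}.

For a fractional ideal $\fc$, let $X(\fc)$ be the moduli scheme over $\Z_p$ of
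abelian schemes $A$ of dimension $d$ with an action of $\fo$, a
$\fc$-polarisation $\lambda:A\otimes_\fo\fc\xrightarrow{\sim}A^\vee$, and an
$\fo$-linear closed immersion
$(\mathbb{G}_m\otimes\fd^{-1})[\fn]\hookrightarrow A$. It is a quasi-projective
flat local complete intersection of relative dimension $d$. Let $\omega_A$ be
the sheaf of invariant differentials and put $\uom=\det\omega_A$. The Rapoport
locus $X(\fc)^\Ra$ is the open subscheme on which $\omega_A$ is invertible over
$\fo\otimes\cO$. It is smooth, it contains the generic fibre, and its complement
has codimension at least $2$ in the special fibre \cite{rapoport}, \cite{DP}.
Since $X(\fc)_{\Z/p^n}$ is Cohen--Macaulay, it follows that
\begin{equation}\label{eq:hartogs}
\rH^0(X(\fc)_{\Z/p^n},\uom^{k})=\rH^0(X(\fc)^\Ra_{\Z/p^n},\uom^{k}).
\end{equation}
On $X(\fc)^\Ra$ the Gauss--Manin connection $\nabla$ describes the tangent sheaf
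$\cT$ through the Kodaira--Spencer isomorphism \cite[\S1.0]{katz}
\begin{equation}\label{eq:KS}
\cT\xrightarrow{\ \sim\ }
\sHom_{\fo\otimes\cO}\bigl(\omega_A,\rH^1_\dR(A)/\omega_A\bigr),\qquad
\partial\mapsto(w\mapsto\nabla_\partial w).
\end{equation}

The group $\fo_+^\times$ acts on $X(\fc)$ by rescaling $\lambda$, through a
finite quotient which acts freely \cite[Lemma~2.1]{dim-ihara}. For a
$\Z_p$-algebra $R$, the module of Hilbert modular forms of weight $k$ is
$$M_k(\fn;R)=\bigoplus_{\fc\in\Cl_F^+}\rH^0(X(\fc)_R,\uom^{k})^{\fo_+^\times}.$$
Each summand depends only on the class of $\fc$, again by rescaling $\lambda$.

\subsection{$q$-expansions}\label{q-exp}

For a fractional ideal $\fb$, the Tate object
$\Tate(\fb)=(\mathbb{G}_m\otimes\fd^{-1})/q^{\fb}$ is a point of
$X(\fb^{-1})^\Ra$ with values in a ring of Laurent series over $\Z_p$. It is
ordinary in characteristic $p$, and its torus trivialises $\uom$
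\cite[\S1.1]{katz}. A section $f$ of $\uom^k$ on $X(\fb^{-1})_R$ takes on it a
value
$$f_\fb=\sum_{\xi\in\fb_+\cup\{0\}}a_\xi q^\xi,\qquad a_\xi\in R.$$
The $q$-expansion principle \cite[Theorem~6.7]{rapoport} says that $f_\fb$
determines $f$, and that a section over $\Q_p$ with all $a_\xi\in\Z_p$ is
defined over $\Z_p$. In particular, $f$ is $\fo_+^\times$-invariant if and only
if $a_{\epsilon\xi}=a_\xi$ for all $\xi$ and all $\epsilon\in\fo_+^\times$.

For $f\in M_k(\fn;R)$ and $\xi\neq0$, the coefficient $a_\xi$ of $f_\fb$ depends
only on the integral ideal $\fr=\xi\fb^{-1}$, and we denote it by $a(\fr,f)$.
The constant term depends only on the class of $\fb$ in $\Cl_F^+$, and we denote
it by $a_0(\fb,f)$. We identify $f$ with this collection of coefficients, its
adelic $q$-expansion. For a prime $\fq$, define operators on arbitrary such
collections by
\begin{align*}
a(\fr,U_\fq f)&=a(\fr\fq,f), & a_0(\fb,U_\fq f)&=a_0(\fb\fq^{-1},f),\\
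a(\fr,V_\fq f)&=a(\fr\fq^{-1},f), & a_0(\fb,V_\fq f)&=a_0(\fb\fq,f),
\end{align*}
where $a(\fr\fq^{-1},f)=0$ if $\fq\nmid\fr$. Note that $U_\fq V_\fq=1$.

\subsection{Lifting and the Hasse invariant}

The Hasse invariant $h\in M_{p-1}(\fn;\F_p)$ is compatible with \'etale
isogenies, vanishes exactly at the non-ordinary points, and satisfies $h_\fb=1$
for all $\fb$ \cite[\S1.5]{kisin-lai}.

\begin{lemma}\label{lem:lift}
Given $n\geq1$, there is a positive multiple $m$ of $(p-1)p^{n-1}$ such that
$M_k(\fn;\Z_p)/p^n=M_k(\fn;\Z/p^n)$ for all $k\geq m$, together with a form
$\tilde h\in M_m(\fn;\Z_p)$ which is the $p^{n-1}$-th power of a lift of a power
of $h$.
\end{lemma}

\begin{proof}
The minimal compactification $\overline X$ of
$\coprod_\fc X(\fc)/\fo_+^\times$ is flat and projective over $\Z_p$, the sheaf
$\uom$ defines an invertible sheaf on it, and by Koecher's principle
$M_k(\fn;R)=\rH^0(\overline X_R,\uom^k)$ (see \cite[\S8]{dimdg},
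\cite{dimtil}). This sheaf is ample, because its pull-back to the finite cover
formed by the minimal compactifications of the $X(\fc)$ is ample (see
\cite{chai}, \cite[\S1.8]{kisin-lai}). So $\rH^1(\overline X,\uom^k)=0$ for all
$k$ at least some $k_0\geq1$, and for these $k$ we get
$M_k(\fn;\Z_p)/p^j=M_k(\fn;\Z/p^j)$ for every $j$. Lift $h^{k_0}$ and raise the
lift to the power $p^{n-1}$.
\end{proof}

We fix $n$, $m$ and $\tilde h$ from now on. Then $m\geq n$, and
$\tilde h_\fb\equiv1\pmod{p^n}$ for all $\fb$.

\section{Hecke operators}

After recalling the classical operators, we prove Theorem~\ref{thm:Tp}.

\subsection{Diamond operators and Hecke operators of invertible index}
\label{sec:Tq}

Let $\fa$ be an ideal prime to $\fn$ whose norm is invertible in $R$, and let
$i:A\to A/A[\fa]=A\otimes_\fo\fa^{-1}$ be the projection. The formula
$(\dia{\fa}f)(A)=\Nm(\fa)^{-k}\,i^*f(A/A[\fa])$ defines an action of $\Cl_\fn^+$
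on the graded ring $\bigoplus_kM_k(\fn;R)$. Through its class, every ideal prime
to $\fn$ thus has a diamond operator. These operators fix $h$, so they fix
$\tilde h$ modulo $p^n$.

Let $\fq\nmid\fn$ be a prime whose norm is invertible in $R$. \'Etale locally,
$A[\fq]$ has $\Nm(\fq)+1$ subgroups $C$ which are $\fo$-stable and of order
$\Nm(\fq)$. The target of $\varphi:A\to A/C$ inherits a level structure, and a
$\fc\fq$-polarisation $\lambda'$ characterised by
\begin{equation}\label{eq:pol}
\varphi^\vee\circ\lambda'(c)\circ\varphi=\lambda(c)\qquad(c\in\fc\fq).
\end{equation}
One puts $(T_\fq f)(A)=\Nm(\fq)^{-1}\sum_C\varphi^*f(A/C)$.

For $A=\Tate(\fb)$, the quotient by the subgroup $C$ lying in the torus is
$\Tate(\fb\fq)\otimes_\fo\fq^{-1}$. The other quotients are obtained by
extending the periods from $\fb$ to $\fb\fq^{-1}$. The terms $\varphi^*f(A/C)$
are therefore
\begin{equation}\label{eq:terms}
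\Nm(\fq)^k\,(\dia{\fq}f)_{\fb\fq}\qquad\text{and}\qquad
f_{\fb\fq^{-1}}\big|_{q^\xi\mapsto\zeta(\xi)q^\xi},
\end{equation}
with $\zeta$ running over the characters of $\fb\fq^{-1}/\fb$. Summing them
gives
\begin{equation}\label{eq:Tq}
T_\fq f=U_\fq f+\Nm(\fq)^{k-1}V_\fq\dia{\fq}f.
\end{equation}
On $M_k(\fn;\Q_p)$ the $T_\fq$ and $\dia{\fq}$, for all $\fq\nmid\fn$, are the
classical operators of \cite[\S2]{shimura}. They commute and are semi-simple,
and by \eqref{eq:Tq} they preserve $M_k(\fn;\Z_p)$.

\begin{rem}
The Tate objects and the correspondence are normalised differently in \cite{DW},
with the same resulting formula \eqref{eq:Tq}. Theorem~\ref{thm:main} is
insensitive to such choices: replacing each $T_\fq$ by $T_\fq\dia{\fq}^{\pm1}$
only twists $\rho_f$ by a character unramified outside $\fn$.
\end{rem}

\subsection{The trace modulo $p^n$}

The next lemma is the form of coherent duality that we need (compare
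\cite[\S2]{FP}). Its point is that $\Tr_n$ is also defined on sections which do
not lift.

\begin{lemma}\label{lem:trace}
Let $X$ be smooth and quasi-projective over $\Z_p$. Let $\pi:Y\to X$ be a
projective morphism which is finite \'etale over $\Q_p$, with $Y$ normal and
flat over $\Z_p$. Let $\cL\subset\cO_Y[1/p]$ be an invertible fractional ideal
such that
$$v_y(\cL)\geq-\length\Omega^1_{Y/X,y}$$
at every generic point $y$ of $Y_{\F_p}$, where $v_y$ is the normalised
valuation of $\cO_{Y,y}$. Then the trace $\Tr$ of $\pi_{\Q_p}$ maps $\pi_*\cL$
to $\cO_X$, and there is an $\cO_X$-linear map
$$\Tr_n:\pi_*(\cL/p^n)\to\cO_X/p^n$$
with $\Tr_n(s\bmod p^n)=\Tr(s)\bmod p^n$ for all local sections $s$ of
$\pi_*\cL$.
\end{lemma}

\begin{proof}
Embed $Y$ in $P=\mathbb{P}^r_X$, with ideal $\cI$. It has pure codimension $r$
in this regular scheme. So the complex
$\pi^!\cO_X=\mathrm{R}\sHom(\cO_Y,\Omega^r_{P/X})[r]$ has no cohomology in
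negative degrees, and its cohomology $\cK=\sExt^r(\cO_Y,\Omega^r_{P/X})$ in
degree $0$ is a reflexive sheaf of rank one on the normal scheme $Y$. Composing
$\cK\to\pi^!\cO_X$ with Grothendieck's trace \cite[III.10.5]{hartshorne} gives a
morphism $\mathrm{R}\pi_*\cK\to\cO_X$.

On the regular locus of $Y$ we have
$\cK=\sHom(\det(\cI/\cI^2),\Omega^r_{P/X}|_Y)$, and the determinant of
$\mathrm{d}:\cI/\cI^2\to\Omega^1_{P/X}|_Y$ is a section of $\cK$. Over $\Q_p$
this section identifies $\cK$ with $\cO_Y$, and Grothendieck's trace, with its
sign suitably normalised, with $\Tr$ \cite[III.9, (R6)]{hartshorne}. Its order
of vanishing at $y$ is the length of the cokernel $\Omega^1_{Y/X,y}$ of
$\mathrm{d}$. The hypothesis therefore says that $\cL\subset\cK$ in codimension
one. By reflexivity this holds everywhere, and we obtain a morphism
$\mathrm{R}\pi_*\cL\to\cO_X$ inducing $\Tr$. Its derived tensor product with
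$\Z/p^n$ is a morphism $\mathrm{R}\pi_*(\cL/p^n)\to\cO_X/p^n$, and $\Tr_n$ is
the induced map in degree $0$.
\end{proof}

\subsection{The different of the Hecke correspondence}

Fix $\fp\mid p$ and $\fc$, and put $X=X(\fc)^\Ra$. The $\fo$-stable finite
locally free subgroup schemes $C\subset A[\fp]$ of order $\Nm(\fp)$ are
parametrised by a closed subscheme of a Grassmannian over $X$. Let $Y$ be the
normalisation of the closure of its generic fibre. Then $Y$ is flat over $\Z_p$,
and $\pi_1:Y\to X$ is projective, and finite \'etale over $\Q_p$.

Over $Y$ we have the isogeny $\varphi:A\to B=A/C$. As $Y$ is normal, the
isomorphism $\lambda'$ of \eqref{eq:pol} and its inverse extend from the generic
fibre to $Y$ \cite[Proposition~I.2.7]{faltings-chai}. Hence $B$ defines a
morphism $\pi_2:Y\to X(\fc\fp)$. Let $\cJ\subset\cO_Y$ be the invertible ideal
such that
$$\varphi^*:\pi_2^*\uom\xrightarrow{\ \sim\ }\cJ\cdot\pi_1^*\uom.$$

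\begin{prop}\label{prop:different}
At every generic point $y$ of $Y_{\F_p}$ one has
$$\length\Omega^1_{Y/X,y}\geq v_y(\Nm(\fp))-v_y(\cJ).$$
\end{prop}

\begin{proof}
The residue field $\kappa$ of the discrete valuation ring $\cO_{Y,y}$ is
finitely generated of transcendence degree $d$ over $\F_p$. By Cohen's structure
theorem we may write
$$\Lambda:=\cO_{Y,y}/p=\kappa[\varpi]/(\varpi^e).$$
Let $\cD$ be the module of derivations of $\Lambda$ which kill $\varpi$. It is
dual to $\Omega^1_{\Lambda/\F_p[\varpi]}=\Omega^1_{\kappa/\F_p}\otimes_\kappa\Lambda$,
which is free of rank $d$. Let $\cH_A$ and $\cH_B$ be the first de Rham
cohomology groups of $A$ and $B$ over $\Lambda$. They carry the operators
$\nabla_\partial$ for $\partial\in\cD$, which commute with $\fo$ and with
$\varphi^*$. Put
$$Q=\cH_A/\varphi^*\cH_B.$$
Multiplication by any element of $\fp$ factors through $\varphi$, so $Q$ is a
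module over
$$(\fo/\fp)\otimes\Lambda=\prod_i\kappa_i[\varpi]/(\varpi^e),$$
where the $\kappa_i$ are fields.

\smallskip
{\em Step 1: $Q$ is cyclic.} By Nakayama's lemma this can be checked over an
algebraic closure $\bar\kappa$ of $\kappa$. The first crystalline cohomology
groups of $A_{\bar\kappa}$ and $B_{\bar\kappa}$ are free of rank $2$ over
$\fo\otimes W(\bar\kappa)$ \cite[Lemme~1.3]{rapoport}, a product of discrete
valuation rings. Choose $c\in\fc_+$ and $c'\in(\fc\fp)_+$ generating these
ideals locally at $p$. The polarisations $\lambda(c)$ and $\lambda'(c')$ have
degree prime to $p$, so they give perfect alternating
$\fo\otimes W(\bar\kappa)$-bilinear forms on the two modules. By \eqref{eq:pol},
$\varphi^*$ multiplies these forms by $c'/c$. Its determinant thus generates the
radical ideal $\fp\otimes W(\bar\kappa)$, and by the theory of elementary
divisors its cokernel is cyclic. This cokernel surjects onto
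$Q\otimes_\Lambda\bar\kappa$.

\smallskip
{\em Step 2: $\omega_A+\varphi^*\cH_B$ is stable under $\nabla_\partial$ for all
$\partial\in\cD$.} By Step 1, every submodule of $Q$ has the form
$\bigoplus_i\varpi^{a_i}e_iQ$, where the $e_i$ are the primitive idempotents of
$(\fo/\fp)\otimes\Lambda$. The derivation $1\otimes\partial$ kills $\varpi$ and
the $e_i$. So {\em every} submodule of $Q$ is stable under $\nabla_\partial$.
Apply this to the image of $\omega_A$.

\smallskip
{\em Step 3: comparison of lengths.} The cokernel of
$\pi_1^*\Omega^1_{X/\Z_p}\otimes\Lambda\to\Omega^1_{\Lambda/\F_p[\varpi]}$ is a
quotient of $\Omega^1_{Y/X,y}$. This map is given by a square matrix over the
principal ideal ring $\Lambda$, so its cokernel has the same length as that of
its transpose $\cD\to\pi_1^*\cT\otimes\Lambda$. Choose a generator $w$ of
$\omega_A$ over $\fo\otimes\Lambda$. By \eqref{eq:KS}, the transpose is
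identified with
$$\cD\to\cH_A/\omega_A,\qquad\partial\mapsto\nabla_\partial w.$$
By Step 2 its image lies in that of $\varphi^*\cH_B$. Hence
$$\length\Omega^1_{Y/X,y}\geq\length\cH_A/(\omega_A+\varphi^*\cH_B).$$
Finally, consider $\varphi^*:\rH^1(B,\cO_B)\to\rH^1(A,\cO_A)$ over $\cO_{Y,y}$.
Its cokernel is killed by $p$, so it is the module on the right, whose length is
therefore the valuation of the determinant of this map. On $\rH^1_\dR$ the
determinant of $\varphi^*$ is $\deg\varphi=\Nm(\fp)$ up to a unit, and on
invariant differentials it generates $\cJ$. By the Hodge exact sequence, the
length in question is $v_y(\Nm(\fp))-v_y(\cJ)$.
\end{proof}

\subsection{Definition of $T_\fp$ and its effect on $q$-expansions}

\begin{proof}[Proof of Theorem~\ref{thm:Tp}]
Put $\cL=\Nm(\fp)^{-1}\cJ^k$, so that $\Nm(\fp)^{-1}\varphi^*$ identifies
$\pi_2^*\uom^k$ with $\cL\otimes\pi_1^*\uom^k$. Since $k\geq1$,
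Proposition~\ref{prop:different} shows that Lemma~\ref{lem:trace} applies to
$\pi_1$ and $\cL$. For $f\in M_k(\fn;\Z/p^n)$ we may thus define, using the
projection formula,
$$T_\fp f=\Tr_n\bigl((\Nm(\fp)^{-1}\varphi^*)(\pi_2^*f)\bigr)
\in\rH^0(X_{\Z/p^n},\uom^k).$$
By \eqref{eq:hartogs} this section extends to $X(\fc)_{\Z/p^n}$.

To find its $q$-expansion, lift $\tilde hf$ to $g\in M_{k+m}(\fn;\Z_p)$ by
Lemma~\ref{lem:lift}. Let $X^\circ\subset X$ be the complement of the image of
the zero locus of $\pi_2^*\tilde h$. It is open because $\pi_1$ is proper. On
$\pi_1^{-1}(X^\circ)$ the section $\pi_2^*(g/\tilde h)$ is regular and lifts
$\pi_2^*f$. By Lemma~\ref{lem:trace}, the restriction of $T_\fp f$ to $X^\circ$
is the reduction of
$$s=\Nm(\fp)^{-1}\Tr\bigl(\varphi^*\pi_2^*(g/\tilde h)\bigr)
\in\rH^0(X^\circ,\uom^k).$$

Let $\fb=\fc^{-1}$. The point $\Tate(\fb)$ of $X$ factors through $X^\circ$. In
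characteristic $p$ this holds because a quotient of an ordinary abelian variety
is ordinary. In characteristic $0$ it holds because the series \eqref{eq:terms}
attached to $\tilde h$ are invertible. We may therefore evaluate $s$ on
$\Tate(\fb)$, and we may do so after inverting $p$. The terms of the trace are
then the series \eqref{eq:terms} for $g$ divided by those for $\tilde h$.
Summing over $\zeta$ as before, we find that the value of $s$ is
$$\Nm(\fp)^{k-1}\frac{(\dia{\fp}g)_{\fb\fp}}{(\dia{\fp}\tilde h)_{\fb\fp}}
+\Bigl(\text{the terms of }
\frac{g_{\fb\fp^{-1}}}{\tilde h_{\fb\fp^{-1}}}
\text{ with exponent in }\fb\Bigr).$$
The two quotients have coefficients in $\Z_p$, and modulo $p^n$ they equal
$(\dia{\fp}f)_{\fb\fp}$ and $f_{\fb\fp^{-1}}$. This is the asserted formula. It
also shows that $T_\fp f$ is $\fo_+^\times$-invariant, so that letting $\fc$
vary we obtain an element of $M_k(\fn;\Z/p^n)$.
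\end{proof}

\section{Galois representations}

In this section we prove Theorems~\ref{thm:hecke} and~\ref{thm:main}. Put
$k=1+m$ and consider the finite groups
$$M=M_1(\fn;\Z/p^n)\quad\text{and}\quad
M'=M_k(\fn;\Z/p^n)=M_k(\fn;\Z_p)/p^n.$$
We regard $M$ as a subgroup of $M'$ through multiplication by $\tilde h$. This
preserves $q$-expansions and commutes with the diamond operators. By
\eqref{eq:Tq} it commutes with $T_\fq$ for $\fq\nmid p\fn$, since
$\Nm(\fq)^m\equiv1\pmod{p^n}$. For $\fp\mid p$ we indicate the weight by a
superscript. As $p^n$ divides $\Nm(\fp)^m$, we have
\begin{equation}\label{eq:two}
T_\fp^{(k)}=U_\fp\ \text{ on }M',\qquad
T_\fp^{(1)}=U_\fp+V_\fp\dia{\fp}\ \text{ on }M.
\end{equation}

\subsection{Ordinarity}

The operators $T_\fq$ and $\dia{\fq}$, for $\fq\nmid\fn$, generate a reduced
finite flat $\Z_p$-algebra of endomorphisms of $M_k(\fn;\Z_p)$. Let $\T$ be the
product of those of its local factors in which $T_\fp^{(k)}$ is a unit for all
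$\fp\mid p$, and let $M'_{\mathrm{ord}}$ be the corresponding summand of $M'$.

\begin{lemma}\label{lem:ord}
One has $M\subset M'_{\mathrm{ord}}$. In particular, $U_\fp$ is injective on $M$
for all $\fp\mid p$.
\end{lemma}

\begin{proof}
Applying $U_\fp$ to the second formula in \eqref{eq:two} gives
\begin{equation}\label{eq:quadratic}
U_\fp^2f-U_\fp T_\fp^{(1)}f+\dia{\fp}f=0\qquad(f\in M).
\end{equation}
Hence $M+U_\fp M$ is contained in its own image under $U_\fp$, and therefore in
$U_\fp^jM'$ for all $j$. So $M$ has no component in a local factor where
$T_\fp^{(k)}$ is not a unit.
\end{proof}

\subsection{Construction of the pseudo-representation}

Each homomorphism of $\Z_p$-algebras $g:\T\to\Zbar_p$ is the system of
eigenvalues of an eigenform of weight $k\geq2$ which is ordinary at all
$\fp\mid p$. By Wiles \cite[Theorems~1 and~2]{wiles} there is a continuous
representation $\rho_g:G_F\to\GL_2(\Qbar_p)$ with the following properties.
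\begin{enumerate}[(a)]
\item\label{it:a} For $\fq\nmid p\fn$ it is unramified at $\fq$, and
$\rho_g(\Frob_\fq)$ has trace $g(T_\fq)$ and determinant
$g(\dia{\fq})\Nm(\fq)^m$.
\item\label{it:b} For $\fp\mid p$ its restriction to $D_\fp$ has an unramified
quotient of dimension $1$, on which $\Frob_\fp$ acts by the unit root of
$x^2-g(T_\fp^{(k)})x+g(\dia{\fp})\Nm(\fp)^m$.
\end{enumerate}
Wiles' theorems concern cusp forms. For an Eisenstein series one takes
$\rho_g=\psi_1\oplus\psi_2\chi^m$, where $\psi_1,\psi_2$ are the two characters
of $\Cl_\fn^+$ defining it and $\chi$ is the $p$-adic cyclotomic character. Both
properties are then clear.

We embed $\T$ in $\prod_g\Zbar_p$ and set
$$t(\gamma)=(\Tr\rho_g(\gamma))_g,\qquad
\delta(\gamma)=(\det\rho_g(\gamma))_g.$$
Let $\T'\subset\T$ be the subalgebra generated by the $T_\fq$ and $\dia{\fq}$
with $\fq\nmid p\fn$. It is compact, so by \eqref{it:a} and Chebotarev's theorem
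$t$ and $\delta$ take values in it. Likewise
$\delta(\gamma)=\dia{\gamma}\chi(\gamma)^m$, where $\dia{\gamma}$ is the diamond
operator of the image of $\gamma$ under the Artin map $G_F\to\Cl_\fn^+$. The
algebra $\T'$ preserves $M$ and acts on it through $\T^{(1)}$, and
$\delta(\gamma)$ acts on $M$ as $\dia{\gamma}$.

The image of $(t,\delta)$ in $\T^{(1)}$ is the pseudo-representation of
Theorem~\ref{thm:hecke}. Only the two assertions about $t$ at primes dividing
$p$ remain to be proved.

\subsection{Unramifiedness}

\begin{proof}[Proof of Theorem~\ref{thm:hecke}]
Fix $\fp\mid p$ and write $\phi=\Frob_\fp$. By Hensel's lemma the polynomial
$x^2-T_\fp^{(k)}x+\dia{\fp}\Nm(\fp)^m$ has a root $u\in\T^\times$ congruent to
$T_\fp^{(k)}$ modulo $p^n$. It acts on $M'_{\mathrm{ord}}$ as $U_\fp$.

By \eqref{it:b}, $g(u)$ is an eigenvalue of $\rho_g(\phi)$ for every $g$, so
$u^2-ut(\phi)+\delta(\phi)=0$ in $\T$. Applying this to $f\in M$ and comparing
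with \eqref{eq:quadratic}, we get $U_\fp(t(\phi)f-T_\fp^{(1)}f)=0$. By
Lemma~\ref{lem:ord},
\begin{equation}\label{eq:frob}
t(\phi)=T_\fp^{(1)}\quad\text{on }M.
\end{equation}

Now fix $\sigma\in I_\fp$ and put
$$b(\gamma)=t(\gamma\sigma)-\delta(\sigma)t(\gamma)\in\T',\qquad
L=\sum_{\gamma\in G_F}b(\gamma)M\subset M.$$
As $\delta(\sigma)$ acts trivially on $M$, we have to show that $L=0$.

By \eqref{it:b}, the image of $\rho_g(\phi)-g(u)$ lies in a $D_\fp$-stable line
on which $\sigma$ acts by $\det\rho_g(\sigma)$. This gives the identity of
Calegari and Specter,
$$\bigl(\rho_g(\sigma)-\det\rho_g(\sigma)\bigr)\bigl(\rho_g(\phi)-g(u)\bigr)=0.$$
Multiplying on the left by $\rho_g(\gamma)$ and taking traces yields
$$u\,b(\gamma)=b(\phi\gamma).$$
Thus $L$ is stable under $U_\fp$. It is also stable under $\T'$, and by
\eqref{eq:two} and \eqref{eq:frob} we have
$V_\fp=(t(\phi)-U_\fp)\dia{\fp}^{-1}$ on $M$. Hence $V_\fp L\subset L$. Since
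$V_\fp$ is injective and $L$ is finite, $L=V_\fp^jL$ for all $j$. An element of
$V_\fp^jL$ has coefficient zero at every $\fr$ not divisible by $\fp^j$.
Therefore $a(\fr,f)=0$ for all $f\in L$ and all non-zero ideals $\fr$.

It remains to consider the constant terms. Let $\gamma\in G_F$ have image $\fa$
in $\Cl_\fn^+$. By Chebotarev's theorem there is a prime $\fq\nmid p\fn$ in the
class $\fa$ such that $t(\gamma)=T_\fq$ on $M$. So \eqref{eq:Tq} gives
$$a_0(\fb,t(\gamma)f)=a_0(\fb\fa^{-1},f)+a_0(\fb\fa,\dia{\fa}f)\qquad(f\in M).$$
Since $\fp\nmid\fn$, the elements $\gamma$ and $\gamma\sigma$ have the same
image $\fa$. Hence the constant terms of $b(\gamma)f$ vanish, and $L=0$.
\end{proof}

\subsection{Proof of the main theorem}\label{main-proof}

Take $n=1$, and suppose first that $\fn$ is neat, so that
$f\in M\otimes\Fbar_p$. By Theorem~\ref{thm:hecke} the diamond operators commute
with all the $T_\fq$ for $\fq\nmid\fn$. We may therefore assume, without
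changing the $\lambda_\fq$, that they act on $f$ by a character $\varepsilon$.
By Chebotarev's theorem each $t(\gamma)$ acts on $M$ as some $T_\fq$ with
$\fq\notin\Sigma$. Hence $\T'$ acts on $f$ by a homomorphism
$\theta:\T'\to\Fbar_p$. Since $\T$ is finite over $\T'$ and finite flat over
$\Z_p$, we can extend $\theta$ to $\T$ and lift it to some $g:\T\to\Zbar_p$.

Let $\rho_f$ be the semi-simplified reduction of $\rho_g$. It has trace
$\theta\circ t$ and determinant $\varepsilon$. Let $\fq\nmid\fn$ and
$\sigma\in I_\fq$. By Theorem~\ref{thm:hecke}, $\det\rho_f(\sigma)=1$ and
$$\Tr\bigl(\rho_f(\gamma)(\rho_f(\sigma)-1)\bigr)=0
\qquad\text{for all }\gamma\in G_F.$$
This forces $\rho_f(\sigma)=1$. Indeed, if $\rho_f$ is irreducible then the
$\rho_f(\gamma)$ span the matrix algebra, and otherwise $\rho_f(\sigma)$ is
diagonalisable with characteristic polynomial $(x-1)^2$. So $\rho_f$ is
unramified outside $\fn$. By the same theorem,
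$\Tr\rho_f(\Frob_\fq)=\lambda_\fq$ for all $\fq\notin\Sigma$.

Finally, let $\fn$ be arbitrary, forms of level $\fn$ being defined on the
moduli stack. For any prime $\ell$ as in \S\ref{hmv} they embed into the forms
of the neat level $\ell\fn$, compatibly with $q$-expansions and with the
operators of index prime to $\ell$. As before we may assume that $f$ has a
character $\varepsilon$ of $\Cl_\fn^+$. The neat case then gives a semi-simple
representation unramified outside $\ell\fn$, with determinant $\varepsilon$ and
with trace $\lambda_\fq$ at $\Frob_\fq$ for all $\fq\notin\Sigma$ prime to
$\ell$. By the theorems of Chebotarev and Brauer--Nesbitt, two different choices
of $\ell$ give isomorphic representations. This representation has all the
properties stated in Theorem~\ref{thm:main}.\qed

\end{document}
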